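\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\IC}{IC}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}

\title{Donaldson--Thomas invariants from tropical circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
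We prove a closed formula for the refined DT-invariants of an arbitrary quiver with generic potential, in all dimension vectors with entries $0$ and $1$. Neither genteelness nor an R-symmetry is assumed. The formula is a sum over integer circulations, weighted by their fractional cycle packing numbers. We then let the numbers of arrows grow along a general ray. We determine exactly when the invariants have a single-centered part, and we compute its exponential growth rate by a variational principle. For quivers with an R-symmetry, this decides when the stability scattering diagram acquires new incoming walls in these degrees, and hence when the Cheung--Mandel tropical disk formula holds there.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Bri}, Bridgeland assembled the DT-invariants of a quiver with potential into a scattering diagram. Cheung and Mandel \cite{CM} expressed the quantum DT-invariants as refined counts of tropical disks, provided that the potential is genteel, i.e., that the only incoming walls are those of the simple representations. This hypothesis holds for non-degenerate potentials on quivers with a green-to-red sequence \cite{Mou}. It is suggested in \cite{CM}, following \cite{KS}, that it should hold up to central terms for every generic potential. But tropical disk counts grow polynomially with the numbers of arrows, whereas Denef and Moore \cite{DM} found exponential growth already for the oriented triangle. In general, the disks must be supplemented by attractor invariants \cite{AB}, which wall-crossing does not determine.

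We compute the DT-invariants of every quiver with generic potential in all \textbf{thin} dimension vectors, i.e., those with entries $0$ and $1$. We then find when, and by how much, they outgrow the tropical disk counts.

\subsection{Refined DT-invariants from circulations}

Let $Q=(Q_0,Q_1)$ be a finite quiver without loops. After passing to a full subquiver, a thin dimension vector is $\one=(1,\ldots,1)$. Let $\cC(Q)$ be the set of simple oriented cycles, which we just call \textbf{cycles}. A \textbf{generic potential} is one of the form
\[
W=\sum_{C\in\cC(Q)}c_C\,C+W',
\]
where $W'$ is any finite linear combination of non-simple closed paths and the $c_C\in\C$ are generic, cf.\ \S\ref{Prelim}.

Let $\theta\in\R^{Q_0}$ be \textbf{general}, meaning that $\theta(Q_0)=0$ and $\theta(S)\neq0$ for all $\emptyset\neq S\subsetneq Q_0$. The moduli space $X_\theta$ of $\theta$-stable representations of $Q$ of dimension $\one$ is smooth of dimension $n=|Q_1|-|Q_0|+1$, or empty. The DT-invariants are read off from the vanishing cycle cohomology
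\[
\cH_\theta(Q):=H^*(X_\theta,\varphi_W\Q[n]).
\]
We write $\Omega_\theta(y)$ for the Hodge spectrum of $H^*(X_\theta,\varphi_W\Q)$, cf.\ \S\ref{Spectrum}. Thus $(-1)^n\Omega_\theta(1)$ is the numerical DT-invariant.

Call $H\subset Q_1$ \textbf{$\theta$-stable} if $\theta(S)<0$ for every $\emptyset\neq S\subsetneq Q_0$ which no arrow of $H$ leaves. Let $\Lambda_H:=H_1(H,\Z)\subset\Z^H$, let $b(H)$ be its rank, and let $\sigma_H\subset\Lambda_H\otimes\R$ be the cone of \textbf{circulations}, i.e., of non-negative weightings of $H$ which are balanced at each vertex. We identify a cycle with its indicator function. The \textbf{packing number} of a circulation is
\[
\nu(f):=\max\Big\{\sum_C\lambda_C \;:\; \lambda_C\geq0,\ \sum_C\lambda_C\,C=f\Big\}.
\]
This is a concave piecewise linear function. We say that $Q$ has an \textbf{R-symmetry} if some linear function equals $1$ on every cycle, in which case $\nu$ is that function.

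Throughout, $G$ denotes a connected quiver with at least two vertices and without loops, $2$-cycles or multiple arrows. We call its arrows \textbf{edges} and denote their set by $E$. For $a\in\Z_{>0}^E$, the quiver $G[a]$ has $a_e$ parallel arrows in place of the edge $e$.

\begin{thm}\label{Formula}
For any quiver $Q$ without loops, any generic $W$ and any general $\theta$,
\begin{equation}\label{MainEqn}
\Omega_\theta(y)=\sum_{\substack{H\subset Q_1\\ \theta\text{-stable}}}(y-1)^{b(H)}\sum_{f\in\sigma_H\cap\Lambda_H}y^{\nu(f)}.
\end{equation}
In particular, for $Q=G[a]$,
\begin{equation}\label{Laguerre}
\Omega_\theta(1)=\sum_{\substack{H\subset E\\ \theta\text{-stable}}}(-1)^{b(H)}\int_{\sigma_H}e^{-\nu(f)}\prod_{e\in H}L^{(1)}_{a_e-1}(f_e)\,df,
\end{equation}
where the $L^{(1)}_m$ are Laguerre polynomials and $df$ is the lattice measure on $\Lambda_H\otimes\R$.
\end{thm}

\subsection{Single-centered invariants and their entropy}

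Suppose that $Q$ is strongly connected. Let $Y$ be the affine moduli space of semisimple representations of dimension $\one$, and define the \textbf{single-centered invariant}
\[
s(Q):=\dim(\varphi_W\IC_Y)_0 .
\]
It is the dimension of a summand of $\cH^0_\theta(Q)$ which is present for every $\theta$. The rest of $\cH_\theta(Q)$ is built from the corresponding summands for full subquivers, with multiplicities bounded by polynomials in the numbers of arrows (Proposition \ref{Decomp}). The invariants $s$ are therefore the only source of exponential growth.

A \textbf{facet} of a strongly connected $G$ is a set $\Gamma\subset\cC(G)$ which spans $H_1(G,\R)$ and has the form $\{C:\ell(C)=1\}$, where $\ell$ is linear and $\ell\geq1$ on $\cC(G)$. By linear programming duality, the facets span the domains of linearity of $\nu$. If $G$ has an R-symmetry, then $\cC(G)$ is the only facet.

For any set $\Gamma$ of cycles, let $K_\Gamma\subset\R^E$ be the cone spanned by the vectors $e+e'$, where $e\neq e'$ lie on a common cycle of $\Gamma$. By Lemma \ref{Marriage}, it is cut out of $\R^E_{\geq0}$ by the \textbf{marriage inequalities}
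\begin{equation}\label{MarriageIneq}
\alpha(I)\leq\alpha(N_\Gamma(I)).
\end{equation}
Here $I\subset E$ is any set meeting each cycle of $\Gamma$ at most once, and $N_\Gamma(I)$ consists of the other edges on those cycles of $\Gamma$ which meet $I$. Set
\[
S_\Gamma(\alpha):=\inf\Big\{\sum_{e\in E}\alpha_e\log\frac{1-R_e}{R_e}\;:\;R\in(0,1)^E,\ \ \sum_{e\in C}R_e\leq1\text{ for all }C\in\Gamma\Big\}.
\]

\begin{thm}[Main result]\label{Entropy}
Let $G$ be strongly connected, and let $\alpha\in\Z^E_{>0}$ lie on the boundary of $K_\Gamma$ for no facet $\Gamma$.
\begin{enumerate}
\item If $\alpha\notin K_\Gamma$ for every facet $\Gamma$, then $s(G[N\alpha])=0$ for all large $N$.
\item Otherwise, let $S(\alpha)$ be the maximum of $S_\Gamma(\alpha)$ over the facets with $\alpha\in K_\Gamma$. Then $S(\alpha)>0$, and
\[
\log s(G[N\alpha])=N\,S(\alpha)+O(\log N).
\]
\end{enumerate}
\end{thm}

For the triangle, Denef and Moore observed that exponential growth sets in together with the scaling solutions of supergravity. One direction of this holds for all quivers.

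\begin{cor}\label{Scaling}
Let $\alpha\in\Z_{>0}^E$. Suppose that the vertices of $G$ can be placed at distinct points of $\R^3$, with no cycle contained in a line, so that $(\alpha_e/\rho_e)_{e\in E}$ is a circulation, where $\rho_e$ is the length of $e$. Then $s(G[N\alpha])\geq e^{cN}$ for some $c>0$ and all large $N$.
\end{cor}

\subsection{Incoming walls and the tropical disk formula}

The attractor point $\theta_*$ of $Q$ assigns to each vertex its in-degree minus its out-degree. This is the point $p^*(\one)$ of \cite{CM}, and a wall of degree $\one$ is incoming if it contains $\theta_*$. We call a general $\theta$ an \textbf{attractor stability} if $\theta(S)>0$ whenever $\theta_*(S)>0$. All general points close to $\theta_*$ have this property.

\begin{thm}\label{Attractor}
Let $W$ be generic and let $\theta$ be an attractor stability.
\begin{enumerate}
\item Let $Q$ be any quiver without loops. If $\cH_\theta(Q)\neq0$, then $|I|\leq|N_{\cC(Q)}(I)|$ for every $I\subset Q_1$ meeting each cycle at most once.
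\item Let $G$ be strongly connected with an R-symmetry, let $\alpha\in\Z^E_{>0}$ lie in the interior of $K_{\cC(G)}$, and let $Q=G[N\alpha]$. Then both $\dim\cH_\theta(Q)$ and $|\Omega_\theta(1)|$ equal $s(Q)(1+O(e^{-cN}))$ for some $c>0$. In particular, $\log|\Omega_\theta(1)|=NS(\alpha)+O(\log N)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{Disks}
Give $G[N\alpha]$ a generic potential.
\begin{enumerate}
\item Suppose that $\alpha|_{G'}\notin K_{\cC(G')}$ for every connected full subquiver $G'\subset G$ with at least two vertices. Then the tropical disk formula \cite[Thm.\ 1.1]{CM} holds in all thin degrees, for every $N$.
\item Suppose that $\alpha|_{G'}$ lies in the interior of $K_\Gamma$ for a facet $\Gamma$ of some strongly connected full subquiver $G'$ with at least two vertices. Then for all large $N$ the formula fails in some thin degree.
\end{enumerate}
If $G$ has an R-symmetry, every $\alpha$ outside finitely many hyperplanes falls under one of these two cases.
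\end{cor}

\subsection{Motivation and earlier work}

Manschot, Pioline and Sen \cite{MPS} proposed to recover the cohomology of quiver moduli from integers counting single-centered, or pure Higgs, states. Their formalism leaves these integers undetermined. For the triangle, \eqref{Laguerre} is \cite[(E.2)]{DM}, and the growth rate was found in \cite{BBdB}. Cyclic quivers of any length are treated in \cite{LWY,MPS,BMP2}, and some quivers with two cycles in \cite{MPS}. The residue formulas of \cite{BMP1} handle a generic potential when there is an R-symmetry. To our knowledge, no formula was available without an R-symmetry, and no existence criterion or growth rate was known for general quivers even with one.

Descombes and Pioline \cite{DP} proved that self-stable thin representations force $|I|\leq|Q_1\setminus I|-|Q_0|+1$ for the sets $I$ above, which they call weak cuts. Their inequalities are not sufficient, even asymptotically (Example \ref{DPex}). We borrow their idea of decomposing a conserved current into cycles for Corollary \ref{Scaling} and Theorem \ref{Attractor}(1).

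Theorem \ref{Formula} applies Newton polyhedron methods \cite{DK,Ste,NP}. In combinatorial terms, $s(Q)$ is a value of a local $h^*$-polynomial, and Lemma \ref{Monotone} is modeled on the behavior of such polynomials under subdivision \cite{KaSt}. The main new step is to trap $s(Q)$ between two expressions which factor over a basis of cycles.

We do not treat dimension vectors with an entry larger than $1$. Without an R-symmetry we find the growth of $s(Q)$, but this gives only a lower bound for that of $\cH_\theta(Q)$ at the attractor point. We also do not compare the multiplicities in Proposition \ref{Decomp} with the Coulomb indices of \cite{MPS}.

\subsection{Outline of the paper}

We describe the moduli spaces in \S\ref{Thin} and prove Theorem \ref{Formula} in \S\ref{Circ}. In \S\ref{Single} we express $s(Q)$ through volumes and establish two inequalities for it. These are used in \S\ref{EntropySection} to prove Theorem \ref{Entropy} and Corollary \ref{Scaling}. Theorem \ref{Attractor} and Corollary \ref{Disks} are proved in \S\ref{Walls}.

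\section{Thin representations of a quiver with potential}\label{Thin}

\subsection{Preliminaries}\label{Prelim}

A representation of dimension $\one$ is a point $z\in\C^{Q_1}$, taken up to the action of $(\C^*)^{Q_0}$. It is $\theta$-stable if and only if its support is. Hence $X_\theta$ is a smooth toric variety with one orbit $O_H$ for each $\theta$-stable $H$, and $O_H$ has character lattice $\Lambda_H$.

Write $\sigma_Q$ and $\Lambda_Q$ for $\sigma_{Q_1}$ and $\Lambda_{Q_1}$. The affine quotient is $Y=\Spec\C[\sigma_Q\cap\Lambda_Q]$, and its coordinate ring is generated by the monomials $z^C$ for $C\in\cC(Q)$. The faces of $\sigma_Q$ are the cones $\sigma_H$ for which $H$ is a union of cycles. The map $\pi:X_\theta\to Y$ is projective. Its central fiber $Z:=\pi^{-1}(0)$ is the union of the $O_H$ with $H$ acyclic.

We view $W$ as a function on $Y$ and on $X_\theta$. The exponents occurring in $W'$ have $\nu\geq2$. The Newton polyhedron of $W|_{O_H}$ is thus $\conv(\cC(H))+\sigma_H$, and the cones over its compact faces subdivide $\sigma_H$. For a compact face $F$, let $W_F:=\sum_{C\in F}c_Cz^C$. We use the following genericity conditions.
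\begin{enumerate}
\item[(G1)] Each $W_F$ defines a smooth hypersurface in the torus.
\item[(G2)] The scheme $W^{-1}(0)$ meets each orbit of $X_\theta\setminus Z$ and of $Y\setminus\{0\}$ transversally.
\item[(G3)] Let $H$ be acyclic, and let $B$ be a set of arrows each of which closes some path in $H$ to a cycle. Let $H_B\subset H$ be the union of all these paths. If $|B|>|H_B|$, then the functions $\partial W/\partial z_b$ for $b\in B$ have no common zero with support $H$.
\end{enumerate}
Each holds for a dense open set of coefficients $c_C$, by Bertini's theorem. For (G3), note that on points with support $H$, the function $\partial W/\partial z_b$ is the sum of $c_Cz^C/z_b$ over the cycles $C\subset H\cup\{b\}$. These are nonzero polynomials on $(\C^*)^{H_B}$ with independent generic coefficients.

\subsection{Vanishing cycles and the spectrum}\label{Spectrum}

We normalize vanishing cycles by the triangle $\varphi_W\cF\to\cF|_{W=0}\to\psi_W\cF$, so that $\varphi_W$ preserves perversity. By (G2), $\varphi_W\Q$ is supported on the projective variety $Z$.

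For a variety $T$ with an action of the group $\mu_d$ of roots of unity, let
\[
\Sp(T):=\sum_{i,p}\ \sum_{\beta\in[0,1)}(-1)^i\dim\Gr_F^pH^i_c(T)_\beta\;y^{p+\beta},
\]
where $H^i_c(T)_\beta$ is the subspace on which pullback by $\zeta\in\mu_d$ acts as $\zeta^{-d\beta}$. Let $\psi_{W,Z}$ be the motivic nearby fiber of $W$ with support in $Z$. We set
\[
\Omega_\theta(y):=\Sp\big([Z]-\psi_{W,Z}\big).
\]
By \cite{DL}, this is the Hodge spectrum of $H^*(X_\theta,\varphi_W\Q)$, and $\Omega_\theta(1)$ is its Euler characteristic.

\section{DT-invariants in terms of circulations}\label{Circ}

\subsection{Hypersurfaces in tori}

Fix $H$, put $r=b(H)$, and let $F$ be a compact face of the Newton polyhedron of $W|_{O_H}$. Let $w$ be a rational linear function on $\Lambda_H$ which equals $1$ on $F$, so that $w=\nu$ on $\cone(F)$. For $d$ with $dw$ integral, let $\mu_d$ act on $O_H$ through the cocharacter $dw$. This action preserves $W_F$.

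\begin{lem}\label{Face}
For the hypersurfaces $\{W_F=0\}$ and $\{W_F=1\}$ of $O_H$, we have
\[
\Sp\{W_F=0\}-\Sp\{W_F=1\}=(y-1)^r\sum_{f\in\cone(F)\cap\Lambda_H}y^{\nu(f)}.
\]
\end{lem}

\begin{proof}
We repeat the computation of \cite[\S4]{DK} equivariantly. Let $g$ be $W_F$ or $W_F-1$, let $P$ be its Newton polytope, and let $T=\{g=0\}$. By (G1) and Euler's identity, $g$ is non-degenerate. Choose a smooth projective toric compactification $\overline O$ of $O_H$, adapted to $P$, in which $\overline T$ is smooth and transverse to the boundary. For every $q\in\Z$, wedging with $dg/g$ gives an equivariant exact sequence
\[
0\to\Omega^q_{\overline T}(\log)\to\Omega^{q+1}_{\overline O}(\log)(\overline T)|_{\overline T}\to\Omega^{q+2}_{\overline O}(\log)(2\overline T)|_{\overline T}\to\cdots,
\]
where forms of negative degree are zero. The bundle $\Omega^k_{\overline O}(\log)$ is equivariantly trivial of rank $\binom rk$. For $j\geq0$, the sheaf $\mathcal O(j\overline T)$ has no higher cohomology, and its sections form the representation $[jP]$ spanned by the monomials in $jP$. Hence
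\[
\chi(\Omega^q_{\overline T}(\log))=\sum_{j\geq1}(-1)^{j-1}\binom r{q+j}\big([jP]-[(j-1)P]\big).
\]
By Poincar\'e duality, the dual of $\sum_{i,p}(-1)^i[\Gr^p_FH^i_c(T)]\,y^p$ is
\[
\sum_q(-1)^qy^{r-1-q}\chi(\Omega^q_{\overline T}(\log))=-(y-1)^r\sum_{j\geq1}y^{j-1}\big([jP]-[(j-1)P]\big).
\]
The monomial $z^f$ contributes with $\beta$ equal to the fractional part of $\nu(f)$.

Let $n_j$ be the number of lattice points in $jF$. For $g=W_F-1$, the set $jP\setminus(j-1)P$ consists of the $f\in\cone(F)$ with $\lceil\nu(f)\rceil=j$. We obtain
\begin{align*}
\Sp\{W_F=1\}&=-(y-1)^r\Big(\sum_{j\geq1}n_jy^{j-1}+\sum_{\nu(f)\notin\Z}y^{\nu(f)}\Big),\\
\Sp\{W_F=0\}&=-(y-1)^r\Big(\sum_{j\geq1}n_jy^{j-1}-\sum_{j\geq0}n_jy^{j}\Big).
\end{align*}
Subtracting gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{Formula}}

We use the motivic volume $\Vol$ of semi-algebraic sets over the field of Puiseux series in $t$. It is additive, and it has the following properties \cite[\S2.5, \S2.6, \S3]{NP}.
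\begin{itemize}
\item The class $\psi_{W,Z}$ is the volume of the set of points of $X_\theta$ which satisfy $W=t$ and specialize into $Z$.
\item If a hypersurface in a torus has smooth initial degeneration at $w$, then its points of valuation $w$ have as volume the class of this degeneration, with roots of unity acting with weight $w$.
\item The volume of a subset of a torus is the integral of the volumes of its valuation fibers against the bounded Euler characteristic $\chi'$.
\end{itemize}
Recall that $\chi'$ is multiplicative and equals $1$ on closed polyhedra. On a relatively open polyhedron containing no line, it equals $(-1)^{\dim}$ in the bounded case and $0$ otherwise.

We compute the contribution of each orbit $O_H$ to $[Z]-\psi_{W,Z}$. If $H$ is acyclic, then $O_H\subset Z$ and $W|_{O_H}=0$. The contribution is $(y-1)^{b(H)}$, as claimed.

Now let $H$ contain a cycle. Since $\pi$ is proper, a point of $O_H$ with valuation $w$ specializes into $Z$ exactly when $m(w):=\min_{C\in\cC(H)}w(C)$ is positive. The minimum is then attained on a compact face $F$. Let $N_F$ be the relatively open cone of those $w$ which give $F$. For $w\in N_F$, the initial form of $W-t$ is $W_F$ if $m(w)<1$, is $W_F-1$ if $m(w)=1$, and is a unit if $m(w)>1$. The action on $\{W_F=0\}$ always extends to $\C^*$, so it is trivial on cohomology.

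Modulo $\sigma_H^\perp$, the polyhedra $N_F\cap\{m=1\}$ and $N_F\cap\{m<1\}$ have dimensions $k_F$ and $k_F+1$, where $k_F:=\dim\sigma_H-\dim\cone(F)$. They are bounded exactly when $F$ is not contained in the boundary of $\sigma_H$. Call such $F$ interior. The contribution of $O_H$ is therefore
\[
\sum_{F\text{ interior}}(-1)^{k_F}\big(\Sp\{W_F=0\}-\Sp\{W_F=1\}\big).
\]
For any polyhedral subdivision of a cone, inclusion--exclusion over the interior cells gives $\sum_F(-1)^{k_F}1_{\cone(F)}=1_{\sigma_H}$. Together with Lemma \ref{Face}, this proves \eqref{MainEqn}.

Let $y\to1$ from below. The term of $H$ is a Riemann sum converging to $(-1)^{b(H)}\int_{\sigma_H}e^{-\nu}$. Suppose that $Q=G[a]$ and that $H$ has $k_e\geq1$ arrows over each edge $e$ of a set $\overline H\subset E$. The function $\nu$ is pulled back along $\sigma_H\to\sigma_{\overline H}$, since a packing of the image can be lifted by distributing it proportionally over parallel arrows. The fibers of this map are products of simplices, so
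\begin{equation}\label{Fiber}
\int_{\sigma_H}e^{-\nu}=\int_{\sigma_{\overline H}}e^{-\nu(f)}\prod_{e\in\overline H}\frac{f_e^{k_e-1}}{(k_e-1)!}\,df.
\end{equation}
We have $b(H)=b(\overline H)+\sum_e(k_e-1)$ and
\[
\sum_{k\geq1}\binom ak\frac{(-u)^{k-1}}{(k-1)!}=L^{(1)}_{a-1}(u).
\]
Summing over all $H$ with given $\overline H$ yields \eqref{Laguerre}. \qed

\begin{eg}
Let $G$ be the oriented triangle with multiplicities $(a,b,c)$, and choose $\theta$ so that the first two edges form a stable set. The only other stable set is $E$, and \eqref{Laguerre} reads
\[
\Omega_\theta(1)=ab-\int_0^\infty e^{-u}L^{(1)}_{a-1}(u)L^{(1)}_{b-1}(u)L^{(1)}_{c-1}(u)\,du.
\]
This is the formula of Denef and Moore.
\end{eg}

\begin{eg}
Let $G$ have vertex set $\Z/5$ and edges $i\to i+1$ and $i\to i+2$. The constant circulation $1$ is a sum of two $5$-cycles. It is also $\frac25$ times the sum of the five $3$-cycles plus $\frac15$ times the sum of the five $4$-cycles. These decompositions have total weights $2$ and $3$, so $G$ has no R-symmetry and $\nu$ is not linear.
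\end{eg}

\section{Single-centered invariants}\label{Single}

\subsection{Perverse sheaves on affine toric varieties}

We need a slightly more general setting. Let $M$ be a lattice, and let $A\subset M\setminus\{0\}$ be a finite set spanning a strictly convex cone $\sigma$ of full dimension. Define $\nu$ as before, with $A$ in place of the set of cycles, and let $Y=\Spec\C[\sigma\cap M]$. For a face $\rho$ of $\sigma$, choose a point $x_\rho$ in the corresponding orbit, and let
\[
V(\rho):=\int_\rho e^{-\nu}=(\dim\rho)!\,\operatorname{vol}\{f\in\rho:\nu(f)\leq1\},
\]
using the lattice measure on the span of $\rho$. For a complex $\cF$ which is constructible with respect to the orbits, put
\begin{equation}\label{mu}
\mu(\cF):=\sum_\rho(-1)^{\dim\rho}\,V(\rho)\,\chi(\cF_{x_\rho}).
\end{equation}
This is additive on triangles. We write $s(M,A):=\mu(\IC_Y)$.

\begin{lem}\label{Positive}
Let $W=\sum_{m\in A}c_mz^m+W'$, where the $c_m$ are generic and the exponents of $W'$ have $\nu>1$. If $\cF$ is perverse, then $\varphi_W\cF$ is a vector space of dimension $\mu(\cF)$, placed at the origin in degree $0$. In particular, $\mu(\cF)\geq0$.
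\end{lem}

\begin{proof}
As in (G2), $W^{-1}(0)$ is transverse to all orbits other than the origin. So the perverse sheaf $\varphi_W\cF$ is supported at the origin. By the Kouchnirenko--Varchenko formula for toric varieties \cite[\S3]{MT}, the Milnor fiber of $W$ meets the orbit of a face $\rho\neq0$ in a set of Euler characteristic $(-1)^{\dim\rho-1}V(\rho)$. Hence $\chi(\cF_0)-\chi((\psi_W\cF)_0)=\mu(\cF)$.
\end{proof}

In particular, $s(Q)=s(\Lambda_Q,\cC(Q))$ for strongly connected $Q$.

\subsection{Two inequalities}

\begin{lem}\label{Monotone}
Let $A'\subset A$ span $M\otimes\R$. Suppose that some linear function $\ell$ satisfies $\ell\geq1$ on $A$ and $\ell=1$ on $A'$. Then $s(M,A)\geq s(M,A')$.
\end{lem}

\begin{proof}
Give $m\in A$ the height $h_m=-k$ if $m\in A'$, and $h_m=1-k$ otherwise. Let
\[
h(f):=\min\Big\{\sum_m\lambda_mh_m:\lambda_m\geq0,\ \sum_m\lambda_mm=f\Big\},
\]
and let $\Sigma$ be the fan formed by the domains of linearity of this convex function. We have $-k\ell(m)\leq h_m$, with equality exactly on $A'$. So $\sigma':=\cone(A')$ is a maximal cone of $\Sigma$.

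For large $k$, the heights $h_m/k$ are a small perturbation of the constant $-1$. Each cone $\rho\in\Sigma$ is then spanned by elements of $A$ lying on a single compact face of the Newton polyhedron, and $\nu|_\rho$ is the function attached to these elements. Fix such a $k$, and rescale $h$ so that it is given on each cone by an integral linear function.

Consider the affine toric variety of the cone $\{(f,u)\in\sigma\times\R:u\geq h(f)\}$, and let $t$ be its monomial $(0,1)$. The locus $t\neq0$ is $Y\times\C^*$. The fiber $t=0$ is the union of the toric varieties $Y_\rho$ for $\rho\in\Sigma$. Define $\mu$ on this fiber by \eqref{mu}, summing over $\Sigma$. A simple perverse sheaf on it lives on a single $Y_\rho$, so $\mu$ is non-negative on orbit-constructible perverse sheaves by Lemma \ref{Positive}.

Write $\psi\cF$ for the nearby cycles along $t$ of the constant family with fiber $\cF$. The sheaf $\psi\IC_Y$ is perverse and equivariant. Since $t$ is smooth along the open orbit of $Y_{\sigma'}$, it has $\IC_{Y_{\sigma'}}$ as a composition factor. Thus $\mu(\psi\IC_Y)\geq s(M,A')$.

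It remains to show that $\mu(\psi\cF)=\mu(\cF)$. By additivity, we may take $\cF$ to be the extension by zero of the constant sheaf on the orbit $O$ of a face $\eta$ of $\sigma$. Then $\chi((\psi\cF)_{x_\rho})$ is the Euler characteristic of the part of the Milnor fiber of $t$ at $x_\rho$ which lies in $O\times\C^*$. This part is empty unless $\rho\subset\eta$. If $\rho\subset\eta$ has smaller dimension, then a circle in the torus $O$ fixes $x_\rho$ and acts freely on it, so the Euler characteristic is $0$. If the dimensions agree, then $t$ is smooth at $x_\rho$ on the closure of $O\times\C^*$, and the Euler characteristic is $1$. The claim follows, because the $V(\rho)$ for these last cones add up to $V(\eta)$.
\end{proof}

\begin{lem}\label{Product}
Suppose that $M$ contains $M_1\oplus\cdots\oplus M_r$ with finite index, and that $A=\bigsqcup_iA_i$ with $A_i\subset M_i$. Then $s(M,A)\geq\prod_is(M_i,A_i)$, with equality if the index is $1$.
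\end{lem}

\begin{proof}
Let $Y_i$ be the toric variety of $(M_i,A_i)$. The function $\nu$ is the sum of the functions attached to the $A_i$. So $V$ is multiplicative on products of faces, and $\mu$ is multiplicative on external tensor products. This settles the case of index $1$.

In general, we have a finite map $p:Y\to\prod_iY_i$. Its degree over an orbit is the ratio of the two lattice measures on the corresponding face, so $\mu(p_*\IC_Y)=\mu(\IC_Y)$. The perverse sheaf $p_*\IC_Y$ contains the intersection complex of $\prod_iY_i$ as a summand. Now apply Lemma \ref{Positive}.
\end{proof}

\subsection{Decomposing the DT-cohomology}

Let $\cL_\theta(Q)$ be the graded multiplicity space of the skyscraper sheaf at $0$ in the semisimple complex $\pi_*\Q_{X_\theta}[n]$. It does not involve $W$. It is a summand of $H^*(Z)$, up to shift. Scaling all arrows contracts $X_\theta$ onto $Z$, so $\dim H^*(Z)$ is the number of torus fixed points. Hence $\dim\cL_\theta(Q)$ is at most the number of spanning trees of $Q$.

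Let $\cP$ be a partition of $Q_0$ into blocks $B$ whose full subquivers $Q_B$ are strongly connected. Singletons are allowed, and have $s(Q_B)=1$. Let $Q/\cP$ be the quiver whose vertices are the blocks and whose arrows are the arrows of $Q$ between different blocks. It may have $2$-cycles. We give it the stability $B\mapsto\theta(B)$.

\begin{prop}\label{Decomp}
As graded vector spaces,
\[
\cH_\theta(Q)\cong\bigoplus_\cP\cL_\theta(Q/\cP)^{\oplus\prod_{B\in\cP}s(Q_B)}.
\]
If $Q$ is strongly connected, then the partition with one block contributes a space of dimension $s(Q)$ in degree $0$.
\end{prop}

\begin{proof}
Let $H$ be a union of cycles, and let $Y_H\subset Y$ be the corresponding orbit closure. Let $Q/H$ be obtained by contracting all arrows of $H$. On the locus where these arrows are nonzero, we can set the arrows of a spanning forest of $H$ equal to $1$. This identifies $\pi$, over a neighborhood of the open orbit of $Y_H$, with the product of that orbit and the map $\pi$ for $Q/H$. The decomposition theorem \cite{BBD} therefore gives
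\[
\pi_*\Q_{X_\theta}[n]\cong\bigoplus_H\IC_{Y_H}\otimes\cL_\theta(Q/H).
\]
A loop of $Q/H$ splits off a factor $\mathbb A^1$ from its map $\pi$, which forces $\cL_\theta(Q/H)=0$. The remaining $H$ are the sets of all arrows inside the blocks of some $\cP$. Apply $\varphi_W$, which commutes with $\pi_*$, and use Lemmas \ref{Positive} and \ref{Product}.
\end{proof}

\section{The entropy}\label{EntropySection}

\subsection{The variational problem}

The following standard fact holds for any quiver, with arrows in place of edges.

\begin{lem}\label{Marriage}
A vector $\alpha\geq0$ lies in $K_\Gamma$ if and only if it satisfies \eqref{MarriageIneq}.
\end{lem}

\begin{proof}
The generators of $K_\Gamma$ satisfy \eqref{MarriageIneq}. Conversely, suppose that $\alpha$ does, and let $u$ be a linear function with $u\leq0$ on $K_\Gamma$. For $t>0$, the set $I_t=\{e:u_e>t\}$ meets each cycle of $\Gamma$ at most once, and $N_\Gamma(I_t)$ is contained in $J_t=\{e:u_e<-t\}$. Hence $\langle u,\alpha\rangle=\int_0^\infty(\alpha(I_t)-\alpha(J_t))\,dt\leq0$.
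\end{proof}

We use the variables $x_e=R_e/(1-R_e)$, so that $R_e=x_e/(1+x_e)$. For a cycle $C$, write $R(C)=\sum_{e\in C}R_e$, and set
\begin{equation}\label{DC}
D_C(x):=(1-R(C))\prod_{e\in C}(1+x_e)=1-\sum_{J\subset C,\ |J|\geq2}(|J|-1)\,x^J .
\end{equation}
The series $1/D_C$ has non-negative coefficients. It is MacMahon's generating function for derangements of a multiset, cf.\ \cite{EG}.

\begin{lem}\label{KKT}
Let $\Gamma$ be a facet, and let $\alpha$ lie in the interior of $K_\Gamma$. Then $S_\Gamma(\alpha)>0$, and the infimum is attained at a point $R^*$ for which
\begin{equation}\label{Lagrange}
\alpha_e=R^*_e(1-R^*_e)\sum_{C\in\tau,\ C\ni e}\lambda_C\qquad(e\in E).
\end{equation}
Here $\tau\subset\Gamma$ is a basis of $H_1(G,\R)$, each $\lambda_C$ is non-negative, and $R^*(C)=1$ whenever $\lambda_C>0$.
\end{lem}

\begin{proof}
In the coordinates $\xi_e=\log x_e$, we minimize the linear function $-\langle\alpha,\xi\rangle$ subject to $D_C\geq0$ for $C\in\Gamma$. By \eqref{DC}, these constraints are convex, and they hold strictly when all $\xi_e$ are very negative. Since cycles have length at least $3$, they imply $\xi_e+\xi_{e'}<0$ for each generator $e+e'$ of $K_\Gamma$. So the feasible set is a closed subset of the polar cone of $K_\Gamma$ which misses $0$. On this cone we have $-\langle\alpha,\xi\rangle\geq c|\xi|$ for some $c>0$. The minimum is therefore attained and positive.

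Where $D_C=0$, the $\xi$-gradient of $-D_C$ is a positive multiple of $(R_e(1-R_e))_{e\in C}$. The Karush--Kuhn--Tucker conditions thus give \eqref{Lagrange}, with a sum over cycles of $\Gamma$ satisfying $R^*(C)=1$. By Carath\'eodory's theorem, these cycles can be taken linearly independent. Extend them to a basis inside $\Gamma$.
\end{proof}

\subsection{The upper bound}

Let $G$ be strongly connected. Triangulate the cone over each facet using its own cycles. This covers $\sigma_G$ by cones with disjoint interiors, each spanned by a basis $\tau$ contained in a facet. Let $m_\tau$ be the index in $\Lambda_G$ of the lattice generated by $\tau$. Let $n_e(\tau)$ be the number of cycles of $\tau$ through $e$. Since $\tau$ spans, $n_e(\tau)\geq1$.

\begin{prop}\label{Upper}
For all $a\in\Z^E_{>0}$, the number $s(G[a])$ is at most the coefficient of $x^{a-\one}$ in
\begin{equation}\label{UpperSeries}
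\sum_\tau m_\tau\prod_{e\in E}(1+x_e)^{n_e(\tau)-1}\prod_{C\in\tau}\frac1{D_C(x)} .
\end{equation}
\end{prop}

\begin{proof}
Choose one base arrow over each edge, and let $j:U\to Y$ be the open set where all base arrows are nonzero. It is the product of a torus and an affine space. So $j_!\Q_U[n]$ is perverse and surjects onto $\IC_Y$, and Lemma \ref{Positive} gives $s(G[a])\leq\mu(j_!\Q_U[n])$.

The orbits in $U$ correspond to arbitrary sets of non-base arrows. By \eqref{mu} and \eqref{Fiber},
\[
\mu(j_!\Q_U[n])=\int_{\sigma_G}e^{-\nu(f)}\prod_{e\in E}\ \sum_{i\geq0}(-1)^{a_e-1-i}\binom{a_e-1}{i}\frac{f_e^{\,i}}{i!}\;df .
\]
The inner sum is the coefficient of $x_e^{a_e-1}$ in $(1+x_e)^{-1}e^{R_ef_e}$. For small $x$, the integral of $e^{\langle R,f\rangle-\nu(f)}$ over the cone spanned by $\tau$ equals $m_\tau\prod_{C\in\tau}(1-R(C))^{-1}$. Now use \eqref{DC}.
\end{proof}

Each summand of \eqref{UpperSeries} has non-negative coefficients. We record two consequences for $a=N\alpha$.
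\begin{enumerate}
\item[(U1)] If $\tau\subset\Gamma$ and $\alpha\notin K_\Gamma$, then the summand of $\tau$ contributes $0$ for large $N$. Indeed, the exponents of each $1/D_C$ lie in $K_\Gamma$, so those of the summand lie within bounded distance of $K_\Gamma$.
\item[(U2)] If $R^*\in(0,1)^E$ satisfies $R^*(C)\leq1$ for all $C\in\tau$, then the summand of $\tau$ contributes at most $N^{O(1)}(x^*)^{-N\alpha}$. To see this, evaluate it at $(1-1/N)x^*$, where each $D_C$ is at least $1/N$.
\end{enumerate}

\subsection{A single cycle}

For the triangle, the next lemma is contained in \cite{BBdB}.

\begin{lem}\label{Cycle}
Let $C$ be an oriented cycle of length $k\geq3$. Let $R^*\in(0,1)^C$ satisfy $R^*(C)=1$, and let $\lambda>0$. Suppose that $b_e=N\lambda R^*_e(1-R^*_e)+O(1)$ for $e\in C$. Then $(x^*)^{-b}$ grows exponentially in $N$, and for some $c>0$ and all large $N$,
\[
s(C[b])\geq c\,N^{-(k-1)/2}(x^*)^{-b}.
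\]
\end{lem}

\begin{proof}
Here $Y$ is the cone over the Segre variety $\prod_e\mathbb P^{b_e-1}$. It is smooth away from $0$, and the stalk of $\IC_Y$ at $0$ has dimension at most $\prod_eb_e$. By \eqref{mu} and \eqref{Fiber},
\[
s(C[b])=\int_0^\infty e^{-u}\prod_{e\in C}(-1)^{b_e-1}L^{(1)}_{b_e-1}(u)\,du+O(N^k).
\]
Since $\sum_m(-x_e)^mL^{(1)}_m(u)=(1-R_e)^2e^{R_eu}$, the integral is the coefficient of $x^{b-\one}$ in
\[
\frac{\prod_e(1-R_e)^2}{1-R(C)} .
\]
Number the edges so that $R_1^*$ is largest. Then $x^*_e<1$ for all $e\neq1$. Put $T=\sum_{e\neq1}R_e$, and replace the factor $(1-R_1)^2$ by $T^2$. This changes the series by a polynomial in the $R_e$, and hence changes our coefficient by at most $N^{O(1)}$. The new series is $\Phi/D_C$, where
\[
\Phi(x)=(1+x_1)\,T^2\prod_{e\neq1}(1+x_e)^{-1}.
\]
The function $\Phi$ is holomorphic near the closed polydisc with radii $x^*$, and $\Phi(x^*)>0$.

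As $D_C(x^*)=0$, the numbers $(|J|-1)(x^*)^J$ for $|J|\geq2$ are the probabilities of a random walk on $\Z^k$ whose steps are the indicator vectors of the sets $J$. Differences of steps generate $\Z^k$, because $k\geq3$. The mean step is proportional to $(R_e^*(1-R^*_e))_e$. Since each $(x^*)^J$ is less than $1$, it follows that $(x^*)^{-b}$ grows exponentially.

Let $g(v)\leq1$ be the probability that the walk visits $v$. It equals $(x^*)^v$ times the coefficient of $x^v$ in $1/D_C$. The multidimensional renewal theorem \cite{Stam} gives
\[
g(v)=(c_0+o(1))\,N^{-(k-1)/2},\qquad c_0>0,
\]
uniformly for $|v-b|\leq(\log N)^2$. Write $\Phi=\sum_v\Phi_vx^v$. The numbers $\Phi_v(x^*)^v$ decay exponentially, so the terms with $|v|>\frac12(\log N)^2$ are negligible in
\[
\sum_v\Phi_v\,(x^*)^v\,g(b-\one-v)=\big(c_0\Phi(x^*)+o(1)\big)N^{-(k-1)/2}.
\]
The left side is $(x^*)^{b-\one}$ times the coefficient of $x^{b-\one}$ in $\Phi/D_C$. This coefficient dominates the polynomial error terms, and the lemma follows.
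\end{proof}

Taking $R_e^*=1/k$, we see in particular that $s(C[m\one])\geq1$ for all large $m$.

\subsection{The lower bound}

\begin{prop}\label{Lower}
Let $\tau$ be a basis of $H_1(G,\R)$ contained in a facet. For each $C\in\tau$, let $b_C\in\Z^C_{>0}$, and suppose that
\begin{equation}\label{Split}
a_e-1=\sum_{C\in\tau,\ C\ni e}(b_{C,e}-1)\qquad(e\in E).
\end{equation}
Then $s(G[a])\geq\prod_{C\in\tau}s(C[b_C])$.
\end{prop}

\begin{proof}
Choose a base arrow over each edge. By \eqref{Split}, we can embed the quivers $C[b_C]$ in $Q=G[a]$ so that each contains the base arrows over $C$, while every other arrow lies in exactly one of them.

The spaces $H_1(C[b_C],\R)$ are then linearly independent. Indeed, if elements of these spaces sum to zero, then each vanishes on its non-base arrows. Each is thus a multiple of its base cycle, and the base cycles are independent. The dimensions of these spaces add up to $\sum_e(a_e-1)+|\tau|=n$, so they span $H_1(Q,\R)$.

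Let $A'$ be the set of all cycles of the quivers $C[b_C]$. The linear function defining the facet pulls back to one which is at least $1$ on $\cC(Q)$ and equals $1$ on $A'$. Lemmas \ref{Monotone} and \ref{Product} now give
\[
s(Q)\geq s(\Lambda_Q,A')\geq\prod_{C\in\tau}s(C[b_C]).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem \ref{Entropy} and Corollary \ref{Scaling}}

Let $\alpha$ lie in the interior of $K_\Gamma$ for a facet $\Gamma$, and take $R^*$, $\tau$ and $\lambda$ from Lemma \ref{KKT}. If $\lambda_C=0$, let $b_C=m\one$ for a fixed large $m$. If $\lambda_C>0$, choose integers
\[
b_{C,e}=N\lambda_CR_e^*(1-R^*_e)+O(1).
\]
By \eqref{Lagrange}, every edge lies on a cycle with $\lambda_C>0$, and we can arrange that \eqref{Split} holds for $a=N\alpha$. Proposition \ref{Lower} and Lemma \ref{Cycle} give
\begin{equation}\label{LowerEqn}
s(G[N\alpha])\geq N^{-O(1)}(x^*)^{-N\alpha}=N^{-O(1)}e^{NS_\Gamma(\alpha)}
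\end{equation}
for large $N$.

Under the hypothesis of Theorem \ref{Entropy}, each $K_\Gamma$ either misses $\alpha$ or contains it in its interior. In the first case, the bases $\tau\subset\Gamma$ eventually contribute nothing to Proposition \ref{Upper}, by (U1). In the second case, they contribute at most $N^{O(1)}e^{NS_\Gamma(\alpha)}$, by (U2). Together with \eqref{LowerEqn}, this proves the theorem.

In the setting of Corollary \ref{Scaling}, $G$ carries a strictly positive circulation $f=(\alpha_e/\rho_e)$, so it is strongly connected. Choose a facet $\Gamma$ whose cone contains $f$, and write $f=\sum_{C\in\Gamma}\lambda_CC$. Then $\alpha=\sum_C\lambda_C\,\rho|_C$. Each $\rho|_C$ satisfies the strict polygon inequalities, so it lies in the interior of $K_{\{C\}}\subset\R^C$ by Lemma \ref{Marriage}. The cycles with $\lambda_C>0$ cover $E$. Hence $\alpha$ lies in the interior of $K_\Gamma$, and \eqref{LowerEqn} applies. \qed

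\begin{eg}
For the triangle with $\alpha=(a,b,c)$, the marriage inequalities are the triangle inequalities. Put $a'=b+c-a$, $b'=c+a-b$ and $c'=a+b-c$, and suppose that these are positive. Equation \eqref{Lagrange} is solved by $R^*$ proportional to $(b'c',c'a',a'b')$. By convexity this is the minimum, and we recover the rate of \cite{BBdB}:
\[
e^{S(\alpha)}=\frac{2^{a+b+c}\,a^ab^bc^c}{(a')^{a'}(b')^{b'}(c')^{c'}}.
\]
Next, suppose that all cycles of $G$ have the same length $k$ and that $\alpha$ is a circulation. Then $R_e^*=1/k$ solves \eqref{Lagrange}, and $S(\alpha)=\log(k-1)\sum_e\alpha_e$.
\end{eg}

\section{Incoming walls}\label{Walls}

\subsection{Proof of Theorem \ref{Attractor}}

(1) If $\cH_\theta(Q)\neq0$, then $W$ has a critical point in $Z$. Its support $H$ is acyclic and $\theta$-stable. Since $\theta$ is an attractor stability, $\theta_*(S)\leq0$ for every set $S$ which no arrow of $H$ leaves. By Farkas' lemma, there is a weighting $g\geq0$ of $H$ whose net outflow at each vertex is $\theta_*$. Equivalently, $f:=1+g$ is a circulation on $Q$. Write $f=\sum_C\lambda_CC$ with $\lambda_C\geq0$.

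Let $I$ meet each cycle at most once, and abbreviate $N(I)=N_{\cC(Q)}(I)$. Let $B\subset I$ consist of the arrows which close a path in $H$ to a cycle. These paths lie in $N(I)\cap H$, so (G3) gives
\[
|B|\leq|N(I)\cap H|.
\]
A cycle through an arrow $b\in I\setminus B$ contains an arrow outside $H$ other than $b$. If $b\in H$, this is because $H$ is acyclic, and otherwise it is because $b\notin B$. This arrow belongs to $N(I)\setminus H$. As each cycle meets $I$ at most once, and $f=1$ outside $H$, we get
\[
|I\setminus B|\leq f(I\setminus B)=\sum_{C\text{ meets }I\setminus B}\lambda_C\leq f(N(I)\setminus H)=|N(I)\setminus H|.
\]
Adding the two inequalities proves the claim.

(2) Let $R^*$ be the minimizer for the unique facet $\cC(G)$. We bound the terms of Proposition \ref{Decomp} in which $\cP$ has at least two blocks and $\cL_\theta(Q/\cP)\neq0$.

The induced stability on $Q/\cP$ is again an attractor stability. By Proposition \ref{Decomp} applied to $Q/\cP$, we have $\cH_\theta(Q/\cP)\neq0$ for a generic potential on that quiver. By part (1) and Lemma \ref{Marriage}, the sum of all arrows of $Q/\cP$ is a non-negative combination of pairs of arrows on a common cycle of $Q/\cP$.

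The blocks are strongly connected, so each such pair lies over two edges $e\neq e'$ on a common cycle of $G$. By \eqref{DC}, $x^*_ex^*_{e'}<1$. There are at least $N$ arrows between different blocks. Hence, for some $c>0$ independent of $N$,
\[
\prod_{e\text{ between blocks}}(x_e^*)^{N\alpha_e}\leq e^{-cN}.
\]
Since $R^*(C)\leq1$ for all cycles of $G$, we can apply Proposition \ref{Upper} and (U2) to each block. This gives
\[
\prod_{B\in\cP}s(Q_B)\leq N^{O(1)}\prod_{e\text{ inside blocks}}(x_e^*)^{-N\alpha_e}\leq N^{O(1)}e^{-cN}e^{NS(\alpha)}.
\]
Also $\dim\cL_\theta(Q/\cP)\leq N^{O(1)}$. By \eqref{LowerEqn}, all these terms are exponentially smaller than the one-block term $s(Q)$. \qed

\begin{eg}\label{DPex}
Let $G$ have the edges
\[
1\to2,\quad2\to3,\quad3\to1,\quad1\to4,\quad4\to3,\quad3\to5,\quad5\to4,
\]
with $\alpha=(4,1,1,1,10,10,10)$ in this order. Its cycles are the triangles $123$, $143$ and $435$. The total weight is $37$, and a set meeting each triangle at most once has weight at most $15$. So $G[N\alpha]$ satisfies the inequalities of \cite{DP} for every $N$. However, $I=\{1\to2\}$ has weight $4$, while $N(I)$ has weight $2$. The attractor invariant in degree $\one$ therefore vanishes for every $N$.
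\end{eg}

\subsection{Proof of Corollary \ref{Disks}}

The non-thin degrees span an ideal of the quantum torus Lie algebra, and we work modulo this ideal. Let $\gamma$ be thin, with support $Q'$. At a general $\theta\in\gamma^\perp$, the coefficient of $z^\gamma$ in the quantum stability scattering diagram is the Serre polynomial of $\cH_\theta(Q')$, up to a fixed nonzero factor.

In case (1), let $Q'$ have at least two vertices. Every general $\theta$ near $p^*(\gamma)$ restricts to an attractor stability on $Q'$. Then $\cH_\theta(Q')=0$, by Theorem \ref{Attractor}(1) and Lemma \ref{Marriage} if $Q'$ is connected, and because the moduli space is empty otherwise. So, up to equivalence, the only incoming walls are the initial ones. The uniqueness theorem \cite[Thm.\ 3.5]{CM} identifies the diagram with the consistent completion of these walls, and \cite[Thm.\ 4.4]{CM} gives the tropical disk formula.

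In case (2), note that a tropical disk count in thin degree is a sum of boundedly many products of fewer than $|Q_0|$ quantum integers of size $O(N)$. If the formula holds in all thin degrees for a given $N$, then all thin numerical DT-invariants are bounded by a fixed polynomial in $N$. Take Euler characteristics in Proposition \ref{Decomp} and induct on the number of vertices. It follows that $s(G'[N\alpha])$ is also bounded by a fixed polynomial in $N$. For large $N$, this contradicts \eqref{LowerEqn}.

Finally, an R-symmetry passes to subquivers. If $G'$ is connected and $\alpha|_{G'}\in K_{\cC(G')}$, then every edge of $G'$ lies on a cycle. So $G'$ is strongly connected, and $\cC(G')$ is its unique facet. Thus one of the two cases occurs unless some $\alpha|_{G'}$ lies on the boundary of $K_{\cC(G')}$. \qed

\end{document}
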